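\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\PSPACE}{\textup{PSPACE}}

\begin{document}

\title{Finite presentability of submonoids of virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that decides whether a finitely generated submonoid of a
virtually free group is finitely presented, and finds a presentation if it is.
The problem is \PSPACE-complete for every non-abelian free group. In contrast,
finite derivation type is undecidable, even for finitely presented submonoids
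of a free monoid.
\end{abstract}

\section{Introduction}

Markov \cite{Mar} observed in 1971 that a finitely generated submonoid of a
free monoid need not be finitely presented, and gave a criterion for when it
is. Spehner \cite{Spe} showed that such a monoid always has a finite
\emph{Malcev presentation}, that is, a finite presentation among the monoids
that embed in groups. Cain, Robertson and Ru\v{s}kuc \cite{CRR} extended this
to submonoids of \emph{virtually free groups}, and gave an algorithm to test
whether such a submonoid is free. The isomorphism problem was solved by
Choffrut, Harju and Karhum\"aki \cite{CHK} for submonoids of free monoids. Silva
and Zakharov \cite{SZ} solved it for the \emph{graded} submonoids of virtually
free groups, in which every element has finitely many factorizations.

These results do not tell us whether a given submonoid has a finite
presentation in the ordinary sense. As far as we know, no algorithm for this
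question was known even for submonoids of a free group. Cancellation is the
difficulty: a factorization can wander arbitrarily far from the element that it
represents, and an element can have infinitely many factorizations. Some
restriction on the group is necessary, since in a direct product of two free
groups the question is undecidable already for subgroups, as follows from
\cite{Gru}. We answer it for all finitely generated submonoids of all virtually
free groups.

The main idea is to attach a finite graph to each reduced word, in such a way
that the graph is disconnected when the word calls for a new relation. These
graphs replace the open intervals of the divisibility order, whose topology is
known to control the syzygies of graded monoids \cite{LS, PRS}. In Section
\ref{critical} we build them from the saturated automaton of Benois \cite{Ben},
and prove that the monoid is finitely presented exactly when only finitely many
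of them are disconnected. In Section \ref{deciding} we test this condition in
polynomial space. In Section \ref{constructing} we show that the problem is
\PSPACE-hard, and that the next finiteness condition, the \emph{finite
derivation type} of Squier \cite{SOK}, cannot be decided at all. Both lower
bounds hold inside the free monoid on two letters.

\section{Finite presentations and critical triples}\label{critical}

Let $F$ be the free group on a finite set $A$, and put $A^\pm = A \cup A^{-1}$.
We identify elements of $F$ with reduced words and with vertices of the Cayley
tree. The length of $g \in F$ is written $|g|$. If $w = a_1 \cdots a_m$ is
reduced, then $w_i$ denotes its prefix $a_1 \cdots a_i$.

\begin{defn}
An {\bf $F$-graph} $\calA$ is a finite directed graph whose edges are labelled
by elements of $A^\pm \cup \{1\}$. Its vertices are called {\bf states}, and
$Q$ denotes the set of states. Paths are directed and may be empty.
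\begin{enumerate}
\item The {\bf value} $[\pi] \in F$ of a path $\pi$ is the product of its
labels. We write $p \step{g} q$ if some path from $p$ to $q$ has value $g$.
\item The {\bf positions} of $\pi$ are the values of its prefixes. The
{\bf width} of $\pi$ is the largest length of a position.
\item Two paths are {\bf parallel} if they have the same first state, the same
last state and the same value.
\end{enumerate}
\end{defn}

The positions of a path form a walk in the Cayley tree, which starts at $1$ and
is allowed to pause.

\begin{defn}
A set of pairs of parallel paths {\bf presents} $\calA$ if any two parallel
paths can be transformed into each other by finitely many moves, each of which
replaces a subpath equal to one member of a pair by the other member. We call
$\calA$ {\bf finitely presented} if some finite set presents it.

We write $\pi \equiv_R \pi'$ if $\pi$ can be transformed into $\pi'$ using
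pairs of parallel paths of width at most $R$.
\end{defn}

\begin{lemma}\label{lemma:width}
An $F$-graph is finitely presented if and only if, for some $R$, any two
parallel paths are related by $\equiv_R$. Given such an $R$, one can write down
a finite set that presents it.
\end{lemma}

\begin{proof}
A finite set of paths has bounded width, which gives one direction. For the
other, let $M = |Q| \cdot \#\{g \in F : |g| \leq R\}$, and take all pairs of
parallel paths with at most $M$ edges each.

Suppose a path has width at most $R$ and at least $M$ edges. Two of its first
$M+1$ prefixes have the same last state and the same value. The subpath between
them is parallel to an empty path, so one of our pairs deletes it, and this
does not increase the width. Thus every path of width at most $R$ can be
transformed into one with fewer than $M$ edges. Two parallel paths of that
length form one of our pairs.
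\end{proof}

We now pass from monoids to $F$-graphs. Let $G$ be a group containing $F$ as a
subgroup of finite index, and let $T$ be a set of representatives for the
cosets $Fg$. Let $S$ be the submonoid of $G$ generated by a finite set $X$.

\begin{defn}
For $t \in T$ and $x \in X$, write $tx = ft'$ with $f \in F$ and $t' \in T$.
Join $t$ to $t'$ by a {\bf segment}: a path through new states whose labels
spell the reduced word $f$, or a single edge labelled $1$ if $f = 1$. The union
of all segments is the $F$-graph $\calA(X)$.
\end{defn}

Each $t \in T$ and each word $u \in X^*$ determine a path $\pi(t,u)$, made of
one segment for each letter of $u$. Every path with both ends in $T$ has this
form in a unique way. If $\pi(t,u)$ ends at $t'$, then $tu = [\pi(t,u)]\,t'$ in
$G$. Hence $\pi(t,u)$ and $\pi(t,v)$ are parallel if and only if $u = v$ in
$S$.

\begin{lemma}\label{lemma:transfer}
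The monoid $S$ is finitely presented if and only if $\calA(X)$ is. A finite
presentation of $S$ can be computed from a finite set that presents
$\calA(X)$.
\end{lemma}

\begin{proof}
Note that a state outside $T$ has exactly one incoming and one outgoing edge.

Suppose $S$ is finitely presented. Then it has a finite presentation on the
generators $X$. Take the pairs $(\pi(t,u), \pi(t,v))$, where $t \in T$ and
$u = v$ is a defining relation. They connect any two parallel paths with ends
in $T$. Two parallel paths that both meet $T$ agree up to their first state in
$T$, and again from their last state in $T$, so they are connected as well.
Only finitely many paths avoid $T$, and each is determined by its ends. For
each of them that is parallel to a path meeting $T$, add one such pair. The
resulting finite set presents $\calA(X)$.

Conversely, suppose a finite set presents $\calA(X)$, and let
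$(\alpha, \alpha')$ be one of its pairs. Let $\lambda$ be the shortest path
from $T$ to the first state of $\alpha$, and $\rho$ the shortest path from the
last state of $\alpha$ to $T$. Then $\lambda\alpha\rho = \pi(t,u)$ and
$\lambda\alpha'\rho = \pi(t,v)$ for a relation $u = v$ that holds in $S$. In a
path with ends in $T$, every occurrence of $\alpha$ or $\alpha'$ is preceded by
$\lambda$ and followed by $\rho$. So a move using $(\alpha,\alpha')$ is an
application of $u = v$, and these relations present $S$.
\end{proof}

For the rest of the section $\calA$ is an arbitrary $F$-graph, and
$K = |Q|^2$.

\begin{lemma}\label{lemma:cut}
Let $\pi$ be a path whose value is the reduced word $w = a_1 \cdots a_m$. Then
\[ \pi = \sigma_0 e_1 \sigma_1 \cdots e_m \sigma_m, \]
where $e_i$ is an edge labelled $a_i$ and each $\sigma_i$ has value $1$.
Consequently, for $m \geq 1$, we have $p \step{w} q$ if and only if there are
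states with
\[ p = q_0 \step{a_1} q_1 \step{a_2} \cdots \step{a_m} q_m = q. \]
\end{lemma}

\begin{proof}
A walk from $1$ to $w$ in a tree visits every $w_i$, and it first arrives at
$w_i$ from $w_{i-1}$. Let $e_i$ be the edge of $\pi$ that makes this step.
\end{proof}

We call such a sequence $q_0, \dots, q_m$ a {\bf run} on $w$ from $p$ to $q$.
The next lemma is the construction of Benois \cite{Ben}, with the widths
recorded.

\begin{lemma}\label{lemma:benois}
The relations $\step{a}$, for $a \in A^\pm \cup \{1\}$, can be computed in
polynomial time. If $p \step{1} q$, then some path of value $1$ from $p$ to $q$
has width at most $K$.
\end{lemma}

\begin{proof}
Let $E_0$ consist of the pairs $(p,p)$ and the pairs joined by an edge labelled
$1$. Let $E_{j+1}$ be the union of $E_j \circ E_j$ with the set of pairs
$(p,q)$ for which there are $(p',q') \in E_j$, an edge from $p$ to $p'$
labelled by some $a \in A^\pm$, and an edge from $q'$ to $q$ labelled $a^{-1}$.
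Each pair in $E_j$ is joined by a path of value $1$ and width at most $j$. The
sets $E_j$ increase, so they are constant from $j = K$ on.

A path of value $1$ with at least two edges is either a product of two shorter
paths of value $1$, or consists of an edge labelled $a$, a path of value $1$
and an edge labelled $a^{-1}$. By induction on length, its ends form a pair in
$E_K$. Thus $E_K$ is the relation $\step{1}$. The other relations are obtained
from it by Lemma \ref{lemma:cut}.
\end{proof}

It follows that boundedly wide moves suffice to remove all long detours.

\begin{lemma}\label{lemma:detour}
Every path of value $w$ is related by $\equiv_{K+1}$ to a path of width at most
$|w| + K$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:cut} it is enough to treat a path $\sigma$ of value $1$.
Suppose its width is $h > K$. Choose a time at which its position $z$ has
length $h$, and let $g$ be the prefix of $z$ of length $h-K-1$. The walk visits
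$g$ both before and after this time. Let $\tau$ be the subpath from the last
visit before it to the first visit after it.

While $\sigma$ traverses $\tau$, its positions have $g$ as a prefix and have
length at most $h$. So $\tau$ has value $1$ and width at most $K+1$. By Lemma
\ref{lemma:benois}, we may replace $\tau$ by a parallel path of width at most
$K$. The new positions have length at most $|g| + K = h-1$. Hence the number of
times at which the position has length $h$ has decreased, and no longer
position has appeared. Repeat until the width is at most $K$.
\end{proof}

\begin{defn}
Let $w = a_1 \cdots a_m$ be reduced, with $m \geq 3$, and suppose
$p \step{w} q$. The undirected graph $\Gamma(p,w,q)$ has as vertices the pairs
$(i,r)$ such that
\[ 0 < i < m \qquad\text{and}\qquad p \step{w_i} r \step{w_i^{-1}w} q. \]
Two vertices $(i,r)$ and $(i+1,r')$ are adjacent when $r \step{a_{i+1}} r'$.
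The triple $(p,w,q)$ is {\bf critical} if this graph is disconnected. Its
{\bf length} is $m$.
\end{defn}

A path from $p$ to $q$ of value $w$ {\bf passes through} the vertex $(i,r)$ if
it has a prefix of value $w_i$ that ends at $r$. Every such path passes through
some vertex, and every vertex has such a path passing through it. By Lemma
\ref{lemma:cut}, every vertex also lies on a run, so every component of
$\Gamma(p,w,q)$ meets every level $i$.

\begin{propn}\label{propn:sufficient}
Suppose every critical triple has length at most $L$, where $L \geq 2$. Then
any two parallel paths are related by $\equiv_R$, where $R = L + K$.
\end{propn}

\begin{proof}
Consider the paths from $p$ to $q$ of value $w$, and use induction on
$m = |w|$. If $m \leq L$, then Lemma \ref{lemma:detour} transforms each of them
into a path of width at most $R$, and we are done.

Let $m > L$, so that $\Gamma(p,w,q)$ is connected. Suppose two of the paths
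pass through the same vertex $(i,r)$. Cutting them there gives two pairs of
parallel paths, whose values have lengths $i$ and $m-i$. By induction the two
paths are related by $\equiv_R$. Thus each vertex determines one
$\equiv_R$-class. Adjacent vertices determine the same class, because some path
passes through both. So there is only one class.
\end{proof}

For the converse we attach a component to each path.

\begin{lemma}\label{lemma:component}
Let $\pi$ be a path from $p$ to $q$ of value $w$, where $|w| \geq 3$. The
vertices through which $\pi$ passes lie in a single component of
$\Gamma(p,w,q)$.
\end{lemma}

\begin{proof}
Let $r$ be the state of $\pi$ at its first visit to $w_1$, and suppose $\pi$
passes through $(j,r')$. This cannot happen before that first visit, so a
subpath of $\pi$ shows that $r \step{w_1^{-1}w_j} r'$.

If $j > 1$, take a run on $a_2 \cdots a_j$ from $r$ to $r'$. Its states give
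vertices of $\Gamma(p,w,q)$, and they join $(1,r)$ to $(j,r')$.

If $j = 1$, then $r \step{1} r'$. Since $|w| \geq 3$, the vertex $(1,r')$ has a
neighbour $(2,r'')$. Then $r \step{a_2} r''$, so $(2,r'')$ is a neighbour of
$(1,r)$ too.
\end{proof}

\begin{propn}\label{propn:necessary}
Suppose any two parallel paths are related by $\equiv_R$. Then every critical
triple has length at most $2R+2$.
\end{propn}

\begin{proof}
Let $p \step{w} q$ with $m = |w| \geq 2R+3$. Consider two paths
$\lambda\alpha\rho$ and $\lambda\alpha'\rho$ from $p$ to $q$ of value $w$,
where $\alpha$ and $\alpha'$ are parallel and have width at most $R$. The
positions reached during $\alpha$ or $\alpha'$ lie in the ball of radius $R$
about $[\lambda]$. This ball contains at most $2R+1$ of the points
$w_1, \dots, w_{m-1}$, so it misses some $w_i$. The first path visits this
$w_i$ during $\lambda$ or $\rho$, and therefore the two paths pass through a
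common vertex.

Hence the component given by Lemma \ref{lemma:component} is the same for paths
related by $\equiv_R$. By hypothesis it is the same for all paths from $p$ to
$q$ of value $w$. Every vertex has such a path passing through it, so
$\Gamma(p,w,q)$ is connected.
\end{proof}

Combining Propositions \ref{propn:sufficient} and \ref{propn:necessary} with
Lemmas \ref{lemma:width} and \ref{lemma:transfer} gives our criterion.

\begin{thm}\label{thm:criterion}
Let $X$ be a finite subset of a finitely generated virtually free group. The
submonoid generated by $X$ is finitely presented if and only if $\calA(X)$ has
finitely many critical triples.
\end{thm}

\section{Deciding finite presentability}\label{deciding}

Fix an $F$-graph and two states $p$ and $q$. We show that a disconnection of
$\Gamma(p,w,q)$ can be checked one level at a time.

\begin{defn}
Let $\calH$ be the following directed graph. Its vertices are the quadruples
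$(a,U,V,Y)$ with
\[ a \in A^\pm, \qquad U, V \subseteq Q, \qquad
   \emptyset \neq Y \subsetneq U \cap V. \]
There is an arrow from $(a,U,V,Y)$ to $(a',U',V',Y')$ when:
\begin{enumerate}
\item $a' \neq a^{-1}$;
\item $U' = \{ r' : r \step{a'} r' \text{ for some } r \in U\}$;
\item $V = \{ r : r \step{a'} r' \text{ for some } r' \in V'\}$;
\item if $r \in U \cap V$, $r' \in U' \cap V'$ and $r \step{a'} r'$, then
$r \in Y$ if and only if $r' \in Y'$.
\end{enumerate}
The vertex $(a,U,V,Y)$ is {\bf initial} if $U = \{r : p \step{a} r\}$. It is
{\bf final} if $V = \{r : r \step{a'} q\}$ for some letter $a' \neq a^{-1}$.
\end{defn}

A state has five possible relationships to $U$, $V$ and $Y$, so $\calH$ has at
most $Z = 2|A| \cdot 5^{|Q|}$ vertices.

\begin{lemma}\label{lemma:walk}
Let $m \geq 3$. There is a critical triple $(p,w,q)$ of length $m$ if and only
if $\calH$ has a walk with $m-1$ vertices from an initial vertex to a final
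one.
\end{lemma}

\begin{proof}
Suppose $(p,w,q)$ is critical. For $0 < i < m$, put
\[ U_i = \{ r : p \step{w_i} r\}, \qquad V_i = \{ r : r \step{w_i^{-1}w} q \}. \]
Then $U_i \cap V_i$ is level $i$ of $\Gamma(p,w,q)$. Choose a component, and
let $Y_i$ be its part in level $i$. Since every component meets every level,
$\emptyset \neq Y_i \subsetneq U_i \cap V_i$. By Lemma \ref{lemma:cut}, the
quadruples $(a_i,U_i,V_i,Y_i)$ form the required walk.

Conversely, take such a walk $(a_i,U_i,V_i,Y_i)$, and let $a_m$ be a letter
showing that its last vertex is final. The word $w = a_1 \cdots a_m$ is
reduced, by (1) and the choice of $a_m$. Conditions (2) and (3) force $U_i$ and
$V_i$ to be the sets displayed above. In particular $p \step{w} q$. By (4), the
$Y_i$ make up a union of components of $\Gamma(p,w,q)$. This union is neither
empty nor the whole graph.
\end{proof}

\begin{cor}\label{cor:pump}
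There are infinitely many critical triples $(p,w,q)$ if and only if some walk
in $\calH$ from an initial vertex to a final one repeats a vertex. If there are
finitely many, each has length at most $Z+1$.
\end{cor}

\begin{proof}
A walk that repeats a vertex can be made arbitrarily long. A walk that does not
has at most $Z$ vertices.
\end{proof}

\begin{thm}\label{thm:main}
There is an algorithm that takes a finite presentation of a virtually free
group $G$ and a finite set $X$ of words in its generators and their inverses,
and decides whether the submonoid generated by $X$ is finitely presented. If
so, the algorithm outputs a finite presentation.

The decision problem is in \PSPACE\ for each fixed $G$, and also for free groups
with the basis given as part of the input.
\end{thm}

\begin{proof}
Enumerate the subgroups of finite index in $G$, compute their
Reidemeister--Schreier presentations, and search through Tietze transformations
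of these in parallel. Eventually a presentation with no relators appears. This
gives $F$, $A$ and $T$, together with a table that rewrites $tg$ as $ft'$ for
each $t \in T$ and each generator or inverse generator $g$ of $G$. From the
table we build $\calA(X)$.

By Theorem \ref{thm:criterion} and Corollary \ref{cor:pump}, the monoid fails
to be finitely presented exactly when, for some $p$ and $q$, the graph $\calH$
has a walk from an initial vertex to a final one that repeats a vertex. This is
decidable. If there is no such walk, Proposition \ref{propn:sufficient} applies
with $L = Z+2$, and Lemmas \ref{lemma:width} and \ref{lemma:transfer} produce a
presentation.

If $G$ is fixed, or is free on a given basis, then $\calA(X)$ is built in
polynomial time. A vertex of $\calH$ takes polynomial space to write down. By
Lemma \ref{lemma:benois}, arrows, initial vertices and final vertices are
recognized in polynomial time. So the walk can be guessed one vertex at a time,
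remembering only the current vertex and the one to be repeated. By Savitch's
theorem \cite{Sav}, the problem is in \PSPACE.
\end{proof}

\section{Constructing hard submonoids}\label{constructing}

In this section $S$ is a submonoid of a free monoid, generated by a finite set
$X$ of nonempty words. Order $S$ by setting $u \leq v$ when $v \in uS$, and put
\[ I(w) = \{ u \in S : 1 < u < w \}. \]
Topological terms applied to a poset refer to its order complex. A
{\bf factorization} of $w$ is a word in $X^*$ with value $w$, and its
{\bf cuts} are the values of its proper nonempty prefixes. A subset of $I(w)$
is contained in the set of cuts of some factorization if and only if it is a
chain.

The first lemma is the familiar form of our criterion for graded monoids
(compare \cite{LS, PRS}). We make no claim of novelty for it.

\begin{lemma}\label{lemma:interval0}
The monoid $S$ is finitely presented if and only if $I(w)$ is connected for all
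but finitely many $w \in S$.
\end{lemma}

\begin{proof}
Suppose $S$ has a finite presentation on $X$ in which all generators and
relations have values of length at most $R$, and let $|w| > R$. The cuts of a
factorization of $w$ form a nonempty chain. Applying a relation changes a
proper factor, so it preserves at least one cut. Hence all cuts of all
factorizations lie in one component, and $I(w)$ is connected.

Conversely, let $R$ bound the lengths of the generators and of the exceptional
$w$. Impose all relations whose value has length at most $R$. We show by
induction on $|w|$ that these connect all factorizations of $w$. This is clear
for $|w| \leq R$. For longer $w$, two factorizations with a common cut are
connected by induction. Any two comparable elements of $I(w)$ are cuts of one
factorization, and $I(w)$ is connected, so the claim follows.
\end{proof}

\begin{defn}
The {\bf Squier complex} of a finite monoid presentation has the words as
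vertices and the applications of defining relations as edges. It has a square
for every two applications to disjoint factors of a word. The presentation has
{\bf finite derivation type} if there is a finite set of closed paths $\gamma$
such that attaching $2$-cells along all translates $\lambda\gamma\rho$, where
$\lambda$ and $\rho$ are words, makes every component simply connected.
\end{defn}

This property depends only on the monoid, and it holds for every monoid with a
finite complete rewriting system \cite{SOK}.

We use two standard results on finite complexes and posets
\cite[Theorems 10.5 and 10.6]{Bjo}. By the \emph{fibre lemma}, an
order-preserving map $f : P' \to P$ is a homotopy equivalence if every
$f^{-1}(P_{\leq p})$ is contractible. By the \emph{nerve theorem}, if a complex
is covered by subcomplexes all of whose nonempty intersections, including the
subcomplexes themselves, are simply connected, then it is simply connected if
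and only if the nerve of the cover is. The $2$-complexes below can be
triangulated, so the theorem applies to them.

\begin{lemma}\label{lemma:interval1}
Suppose $S$ is finitely presented. Then $S$ has finite derivation type if and
only if $I(w)$ is simply connected for all but finitely many $w \in S$.
\end{lemma}

\begin{proof}
Fix a finite presentation on $X$ with no trivial relations. The components of
its Squier complex are finite complexes $D(w)$, one for each $w \in S$. Let $N$
be at least the length of the value of every generator and relation. For each
$v \neq 1$ with $|v| \leq N$, choose finitely many closed paths that generate
the fundamental group of $D(v)$. Attach $2$-cells along all their translates,
and call the resulting components $D^N(w)$. Any finite set of closed paths lies
in the $D(v)$ with $|v| \leq N$, once $N$ is large. So $S$ has finite
derivation type if and only if, for some $N$, every $D^N(w)$ is simply
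connected.

A cell of $D^N(w)$ is a sequence of \emph{blocks} whose values have product
$w$. A block is a generator, a defining relation or a chosen closed path. These
have dimensions $0$, $1$ and $2$, and the dimensions of the blocks of a cell
add up to at most $2$. For $u \in I(w)$, let $D_u$ be the subcomplex of cells
in which some initial sequence of blocks has value $u$.

Suppose $|w| > N$. Every cell then has at least two blocks, so the $D_u$ cover
$D^N(w)$. An intersection of some $D_u$ is empty unless the indices form a
chain. For a chain $u_1 < \cdots < u_j$, it is the $2$-skeleton of
\[ D^N(u_1) \times D^N(u_1^{-1}u_2) \times \cdots \times D^N(u_j^{-1}w). \]
Thus the nerve of the cover is the order complex of $I(w)$. If $D^N(v)$ is
simply connected for all $|v| < |w|$, the nerve theorem shows that $D^N(w)$ is
simply connected if and only if $I(w)$ is.

Hence, if every $D^N(w)$ is simply connected, so is $I(w)$ for $|w| > N$.
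Conversely, choose $N$ to exceed the lengths of the exceptional $w$ as well.
Then $D^N(w)$ is simply connected by construction for $|w| \leq N$, and by
induction for $|w| > N$.
\end{proof}

Next we turn automata into submonoids. Let $\calB$ be a finite nondeterministic
automaton with states $1, \dots, n$, in which each transition reads one letter.
Initial and final states play no role. Suppose $v = a_1 \cdots a_m$ labels a
path from $p$ to $q$. Let $I(p,v,q)$ be the set of pairs $(i,r)$, with
$0 < i < m$, such that some path from $p$ to $q$ labelled $v$ is in state $r$
after $i$ letters. Set $(i,r) < (j,r')$ when $i < j$ and $a_{i+1} \cdots a_j$
labels a path from $r$ to $r'$.

\begin{defn}
Put $s_p = 2np^2 + p$ and $M = s_n + 1$, and let $0$ be a new letter. The
monoid $S_\calB$ is generated by the words
\[ 0^{M - s_p}\, a\, 0^{s_q}, \]
one for each transition from $p$ to $q$ reading $a$.
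\end{defn}

Replacing the letters by distinct binary words of a common length embeds
$S_\calB$ in the free monoid on two letters. The resulting generators are
computed from $\calB$ in polynomial time.

\begin{lemma}\label{lemma:encode}
The monoid $S_\calB$ is finitely presented if and only if the posets $I(p,v,q)$
are connected for all sufficiently long $v$. In that case, it has finite
derivation type if and only if they are simply connected for all sufficiently
long $v$.
\end{lemma}

\begin{proof}
A nonzero difference $s_q - s_p = 2n(q^2 - p^2) + (q-p)$ determines $p$ and
$q$. Indeed, its residue modulo $2n$ gives $q-p$, and then we recover $q+p$.

Let $w = 0^{k_0} a_1 0^{k_1} \cdots a_m 0^{k_m}$ be an element of $S_\calB$.
There are finitely many such elements for each $m$. Every factorization of $w$
has $m$ factors, and has one cut in each block $0^{k_i}$ with $0 < i < m$. If
the $i$th factor comes from a transition ending at $q$ and the next one from a
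transition starting at $p$, then $k_i = M + s_q - s_p$.

Suppose $k_i \neq M$ for some $0 < i < m$. Then $p$ and $q$ are determined, so
all factorizations have the same cut in that block. This cut is comparable to
every element of $I(w)$, and $I(w)$ is contractible.

Otherwise, the factorizations of $w$ correspond to the paths labelled
$v = a_1 \cdots a_m$ from $p$ to $q$, where $k_0 = M - s_p$ and $k_m = s_q$.
The same description of the factors of $w$ between two cuts shows that
$I(w) \cong I(p,v,q)$. Every $I(p,v,q)$ arises in this way. Now apply Lemmas
\ref{lemma:interval0} and \ref{lemma:interval1}.
\end{proof}

A {\bf pattern} over an alphabet $B$ is a nonempty word in the letters of $B$
and a wildcard that matches any one letter of $B$. A word {\bf avoids} a set of
patterns if none of its factors matches one of them. The following is a routine
use of a step counter.

\begin{lemma}\label{lemma:patterns}
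It is \PSPACE-hard to decide whether a given finite set of patterns is avoided
by arbitrarily long words.
\end{lemma}

\begin{proof}
Take a deterministic machine that decides a \PSPACE-complete language in
polynomial space, and fix an input. Encode configurations by strings of $k$
bits, with $k$ polynomial in the input length. The successor map
$c \mapsto c^+$ extends to a map on all such strings that is computed by a
circuit of polynomial size. We let it fix the halting configurations. Let $c_0$
be the initial configuration. For $0 \leq j < 2^k$, define
\[
\Phi(c,j) =
\begin{cases}
(c^+, j+1) & \text{if } j < 2^k - 1,\\
(c_0, 0) & \text{if } j = 2^k - 1 \text{ and $c$ is accepting,}
\end{cases}
\]
and leave $\Phi(c,j)$ undefined otherwise. An infinite orbit must pass through
$(c_0,0)$. So $\Phi$ has an infinite orbit if and only if the machine accepts.

Take a circuit of polynomial size and fan-in at most two that computes $\Phi$,
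with an extra output saying whether $\Phi$ is defined. Number its gates,
including the inputs, from $1$ to $\ell$, and put
$B = \{1, \dots, \ell\} \times \{0,1\}$. A \emph{row}
$(1,b_1) \cdots (\ell,b_\ell)$ assigns a bit to each gate. Use patterns to
forbid:
\begin{enumerate}
\item two consecutive letters whose gate numbers are not consecutive modulo
$\ell$;
\item a gate whose bit is not the one computed from its inputs in the same row;
\item the bit saying that $\Phi$ is undefined;
\item an output bit of $\Phi$ in one row that differs from the corresponding
input bit in the next row.
\end{enumerate}
Each violation involves at most three letters at fixed distances less than
$2\ell$, so polynomially many patterns suffice. The complete rows of an
avoiding word describe part of an orbit of $\Phi$, and every orbit gives
avoiding words in this way. Since $\Phi$ acts on a finite set, there are
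arbitrarily long avoiding words if and only if it has an infinite orbit.
\end{proof}

\begin{thm}\label{thm:pspace}
Deciding whether a finitely generated submonoid of the free monoid on two
letters is finitely presented is \PSPACE-complete. The same holds for
submonoids of any fixed finitely generated virtually free group that contains a
non-abelian free group.
\end{thm}

\begin{proof}
The upper bounds are in Theorem \ref{thm:main}, and it is enough to prove the
lower bound for the free monoid.

Take a set of patterns over $B$. Add a new letter $\$$, which the wildcard does
not match, and add the one-letter pattern $\$$. This does not change the set of
avoiding words. The automaton $\calB$ has two states $\mathsf{l}$ and
$\mathsf{r}$, each with a loop for every letter. For each pattern it has a
chain of new states from $\mathsf{l}$ to $\mathsf{r}$, which reads exactly the
words matching that pattern.

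If $(p,q) \neq (\mathsf{l},\mathsf{r})$, then at most one path from $p$ to $q$
has a given label, and $I(p,v,q)$ is a chain. The paths from $\mathsf{l}$ to
$\mathsf{r}$ labelled $v$ correspond to the occurrences of patterns in $v$. Let
$m = |v|$. If an occurrence omits the first letter of $v$, its path contains
$(1,\mathsf{l})$. If it omits the last letter, its path contains
$(m-1,\mathsf{r})$.

Suppose the avoiding words have bounded length, and let $m$ be large. Then
every occurrence omits the first or the last letter, and some occurrence omits
both. So $I(\mathsf{l},v,\mathsf{r})$ is connected.

On the other hand, let $u$ be an avoiding word and $v = \$\,u\,\$$. The only
occurrences are the two letters $\$$. Then $I(\mathsf{l},v,\mathsf{r})$
consists of the pairs $(i,\mathsf{l})$ and the pairs $(i,\mathsf{r})$, with no
relation between the two kinds. It is disconnected.

By Lemma \ref{lemma:encode}, $S_\calB$ is finitely presented if and only if the
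avoiding words have bounded length. The result follows from Lemma
\ref{lemma:patterns}, since \PSPACE\ is closed under complement.
\end{proof}

Finally, we show that the long intervals can have the homotopy type of any
finite complex. For a nonempty finite poset $P$, let $h(P)$ be the largest
number of elements in a chain. Let $\Pi_L(P)$ be the set
$\{1, \dots, L\} \times P$, with $(i,p) < (j,p')$ when $i < j$ and $p \leq p'$.

\begin{lemma}\label{lemma:Pi}
If $L \geq h(P)$, then $\Pi_L(P)$ is homotopy equivalent to $P$.
\end{lemma}

\begin{proof}
First suppose $P$ has a greatest element $z$. We show by induction on $h(P)$
that $\Pi_L(P)$ is contractible. Delete the elements $(L,p)$ with $p \neq z$.
What remains has the greatest element $(L,z)$, so it is contractible. If
$h(P) = 1$, nothing was deleted. Otherwise, each deleted element $(L,p)$ is
maximal, and the elements below it form $\Pi_{L-1}(P_{\leq p})$, which is
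contractible by induction. Restoring it attaches a cone over a contractible
subcomplex, and this preserves the homotopy type.

For general $P$, the preimage of $P_{\leq p}$ under the projection
$\Pi_L(P) \to P$ is $\Pi_L(P_{\leq p})$. The fibre lemma finishes the proof.
\end{proof}

\begin{thm}\label{thm:fdt}
From a finite connected simplicial complex $\Delta$ one can construct a
finitely presented submonoid of the free monoid on two letters that has finite
derivation type if and only if $\Delta$ is simply connected. Consequently,
finite derivation type is undecidable for such submonoids.
\end{thm}

\begin{proof}
Let $P$ be the poset of nonempty faces of $\Delta$. The automaton $\calB$ has
states $P \sqcup \{\mathsf{s},\mathsf{t}\}$. It reads $b$ from $\mathsf{s}$ to
each $p \in P$, reads $c$ from $p$ to $p'$ whenever $p \leq p'$, and reads $e$
from each $p \in P$ to $\mathsf{t}$. For paths of length $m \geq 2$, the posets
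of Lemma \ref{lemma:encode} are
\begin{align*}
I(p, c^m, p') &= \Pi_{m-1}([p,p']), &
I(\mathsf{s}, bc^{m-1}, p') &= \Pi_{m-1}(P_{\leq p'}),\\
I(p, c^{m-1}e, \mathsf{t}) &= \Pi_{m-1}(P_{\geq p}), &
I(\mathsf{s}, bc^{m-2}e, \mathsf{t}) &= \Pi_{m-1}(P).
\end{align*}
Let $m > h(P)$. By Lemma \ref{lemma:Pi}, the first three are contractible and
the last is homotopy equivalent to $\Delta$. So $S_\calB$ is finitely
presented, and it has finite derivation type exactly when $\Delta$ is simply
connected.

A finite group presentation yields a finite connected simplicial complex with
that fundamental group. Triviality of finitely presented groups is undecidable
\cite{Rab}, which gives the last statement.
\end{proof}

\begin{remark}
By Theorem \ref{thm:main}, it makes no difference in Theorem \ref{thm:fdt}
whether a finite presentation is supplied along with the generators.
\end{remark}

\section*{Appendix: Two examples}

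We work out the criterion of Theorem \ref{thm:criterion} in two cases. In both
$G = F$, and we write $o$ for the single state in $T$.

\subsection*{A monoid with infinitely many critical triples}

Let $X = \{a,\ ab,\ bb,\ bc,\ c\}$. Write $x$, $y$ and $z$ for the middle
states of the segments $ab$, $bb$ and $bc$. No cancellation is possible, so
$\step{1}$ is equality. On the word $w = ab^{2n+1}c$ there are two runs from
$o$ to $o$. For $n = 2$ they are
\[
\begin{array}{c|cccccccc}
i & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
\text{first run} & o & o & y & o & y & o & z & o\\
\text{second run} & o & x & o & y & o & y & o & o
\end{array}
\]
For every $n$, the two runs have no common vertex in $\Gamma(o,w,o)$. There is
no edge between them either, since it would give a third run. So $(o,w,o)$ is
critical, and the monoid is not finitely presented. The relations responsible
are
\[ a \cdot (bb)^n \cdot bc = ab \cdot (bb)^n \cdot c. \]

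\subsection*{A finitely presented monoid that is not graded}

Let $X = \{a,\ b,\ g\}$, where $g = a^{-1}b^{-1}a$. Since $a = b^n a g^n$ for
all $n$, the element $a$ has infinitely many factorizations. The graph
$\calA(X)$ has loops labelled $a$ and $b$ at $o$, and a segment from $o$
through $r$ and $s$ back to $o$, labelled $a^{-1}$, $b^{-1}$, $a$.

The construction in Lemma \ref{lemma:benois} shows that $\step{1}$ is the
reflexive and transitive relation generated by $o \step{1} s \step{1} r$. The
remaining relations are
\[
\begin{array}{c|c}
\text{letter} & \text{relation}\\ \hline
a & \{o,s\} \times \{o,s,r\}\\
b & \{o\} \times \{o,s,r\}\\
a^{-1} & \{o\} \times \{r\}\\
b^{-1} & \{o,s,r\} \times \{s,r\}
\end{array}
\]
Each is a product of two sets. Hence, in every graph $\Gamma(p,w,q)$, each
vertex is adjacent to all vertices of the next level. There are no critical
triples, and the monoid is finitely presented.

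\end{document}
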